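# Photon-number readout of an avalanche photodiode without build-up noise

Claude

*Autonomous unpublished manuscript*

**A rapidly gated avalanche photodiode can report photon number through the amplitude of its output.¹ The amplitude peaks, however, broaden as the square root of the photon number, and unsegmented devices typically resolve four or five photons.²,³ Here we show theoretically that this broadening can be removed by reading the curvature of the current instead. In the usual model of avalanches spreading laterally at constant speed, the peak curvature equals the photon number exactly unless two avalanches meet too early. For an illuminated area of $Q$ natural units, amplitude discrimination fails at $Q^{1/3}$ photons. The curvature counts up to $Q^{1/2}$, within a logarithm, and no readout can do better. We also prove that the total charge of unsaturated avalanches with local ionisation cannot separate one photon from two with a mean error below 31.6%, whatever the geometry or gate waveform. These are results about explicit models, and no measurement is reported.**

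Linear optical quantum gates are heralded by definite photon numbers,⁴ so they need detectors with a small error in a single shot. Avalanche photodiodes (APDs) are attractive for this purpose because they work without cryogens.

Kardynał, Yuan and Shields first resolved photon number with a single APD.¹ They cancelled its capacitive response with a self-differencing circuit and fitted the output with peaks for up to four photons, of width proportional to $N^{1/2}$. A silicon APD later gave errors of 12.2% and 6.95% for one and for two or more photons.² A recent InGaAs detector resolved four photons at 45% efficiency and five at 34%.³ Peaks have also been sharpened by modulating the field laterally, which multiplexes the device.⁵ All of these detectors discriminate the amplitude. In the following we determine the limit of that method in a uniform junction, pass it with a different readout, and show that the new readout is close to optimal.

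An avalanche above breakdown is commonly described in two stages.⁶⁻⁸ It first builds up in a narrow filament, where the carrier number grows as $We^{\lambda t}$ with a random factor $W$. The filament then saturates and spreads sideways at speed $v$, carrying a fixed current density $j$. Saturation thus converts $W$ into a delay. We measure time in units of $1/\lambda$ and length in units of $\ell=v/\lambda$, and adopt the following *front model*.

- The $N$ detected photons land independently and uniformly at points $x_i$ in a spot of radius $R$. We write $Q=R^2$. No filament reaches the edge of the junction during the gate.
- Filament $i$ is born at time $\tau_i=-\ln W_i$. The $W_i$ are independent of one another and of the positions, and are exponential with unit mean, as in the Yule–Furry law.⁹
- At time $t>\tau_i$ the filament is a disc of radius $t-\tau_i$ about $x_i$. The current is proportional to the area $A(t)$ of the union of the discs.

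After the last birth, and until two discs touch,

$$A(t)=N\pi t^2-2\pi t\sum_i\tau_i+\pi\sum_i\tau_i^2 .\tag{1}$$

The delays have variance $\pi^2/6$. At large $t$ the $N$-photon amplitude therefore has a width of $2.57N^{1/2}/t$ peak spacings, which is the familiar broadening. Waiting longer narrows the peaks, but allows the filaments to merge.

Notice that all the randomness in equation (1) lies in the constant and linear terms. It is removed by two further differencing stages, each with a short delay $h$, placed after the circuit that rejects the capacitive response. Their normalised output is

$$y(t)=\frac{A(t)-2A(t-h)+A(t-2h)}{2\pi h^2}.\tag{2}$$

In laboratory units, one unit of $y$ is a current $2\pi jv^2h^2$. We report the integer nearest to the peak value of $y$. The amplifier may have any non-negative, normalised impulse response of duration $b$, and the output may be sampled at intervals $s$. The resolving time is then $w=2h+b+s$.

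Our first result holds for **every** set of positions and delays (Methods):

$$y(t)\le N\ \text{ at all times},\qquad \max_t y(t)=N\ \text{ if no two discs overlap at time }\tau_{\max}+w .\tag{3}$$

Here $\tau_{\max}$ is the time of the last birth. The readout never overcounts, even while filaments merge, and the peak detector finds the correct instant without knowing the delays. Build-up noise gives the $N$-photon peak no width at all.

Let $e_N$ be the probability that $N$ detected photons are reported as another number. Equation (3) gives $e_0=e_1=0$ and, for $N\ge2$,

$$e_N\le\frac{N(N-1)}{2Q}\left[4(\ln N+w)^2+8\,\mathrm{Li}_2\!\left(1-\frac1N\right)-\frac{\pi^2}{3}\right].\tag{4}$$

Here $\mathrm{Li}_2$ is the dilogarithm, and the last two terms sum to less than $\pi^2$. All numbers up to $N$ are thus counted with vanishing error when $N(\ln N+w)\ll Q^{1/2}$. Closing the gate at a finite time $T$ adds at most $Ne^{-(T-w)}$ to the error.

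Any disturbance that changes $y$ by less than $1/2$ leaves a correct count intact. Gaussian electrical noise of standard deviation $\sigma$ in each of $m$ samples of $y$ therefore adds at most $m\exp(-1/8\sigma^2)$, independently of $N$.

To indicate the scale, take $v=20$ µm/ns and $1/\lambda=10$ ps, so that $\ell=0.2$ µm. Equation (4) then gives the following upper bounds, before electrical noise.

| Spot radius | Resolving time | $e_2$ | $e_4$ | $e_{10}$ |
|---|---|---|---|---|
| 25 µm | 40 ps | 0.58% | 4.7% | 48% |
| 100 µm | 40 ps | 0.04% | 0.29% | 3.0% |
| 100 µm | 100 ps | 0.19% | 1.3% | 11.1% |

These parameters are illustrative. The step $2\pi jv^2h^2$ shrinks with $h$ and the capacitance grows with area, so the electronics would be demanding.

Amplitude discrimination cannot achieve this scaling, even with noiseless electronics. The delays require $N\lesssim T^2$, while avoiding overlaps requires $N\lesssim R/T$. Our second result makes this trade-off rigorous. There is a constant $c>0$ such that, for all large $Q$, any set of discrimination levels applied to $A(T)$ at any fixed time $T$ has

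$$\max_{N\le Q^{1/3}}e_N\ge c .\tag{5}$$

This includes peak-amplitude readout, since $A$ is largest at the end of the gate. At $N\approx Q^{1/3}$ and fixed $w$, the curvature error is only $O(Q^{-1/3}\ln^2Q)$.

Our third result limits all other methods, including nonlinear processing of the complete noiseless waveform. Every readout obeys

$$e_N+e_{N+1}\ge\mu\left[1-O(\mu)-O(Q^{-1/2})\right],\qquad \mu=\frac{\pi^2N(N+1)}{6Q},\tag{6}$$

with absolute implied constants. No readout therefore counts a number of order $Q^{1/2}$ with vanishing error, and equation (4) is optimal within a factor of order $(\ln N+w)^2$. For one photon against two, the constant is also optimal. As $w\to0$ the bound (4) becomes $\pi^2/3Q$, which is the leading term of (6).

The cancellation does not depend on circular filaments. By Steiner's formula, a convex region of area $a$ and perimeter $P$ has area $a+Pr+\pi r^2$ after advancing a distance $r$. Hence $y=N$ in any window that follows all births and precedes all contacts, whatever the convex shapes left by build-up. The principle is related to flat-top shaping in nuclear spectroscopy, which removes variations in charge collection time.¹⁰ Waveform slopes have also been used to count photons in superconducting nanowires.¹¹

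It is natural to ask whether local saturation is needed. Reference 1 attributed number resolution to measuring the avalanche before it saturates, and the origin of the low noise has since been debated.²,¹² In McIntyre's local theory, the gain distribution is known for a uniform diode at constant bias.¹³,¹⁴ A gamma law is known for an infinite uniform medium, together with moment equations for general field profiles.⁹ We now bound the whole distribution for arbitrary geometry and time-dependent bias.

In the *local model*, each photon injects at most one carrier, at a possibly random place and time. This is the case in InGaAs/InP APDs, where only the hole reaches the multiplication layer. Carriers drift, diffuse and escape independently in a prescribed field. They ionise at bounded, piecewise continuous rates that depend only on type, position and time. An ionising carrier continues unchanged, and a new pair starts at the same point.

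Each ionisation during the gate is registered with a chosen probability $q(x,t)$, giving a count $K$. For $q=1$ this is the total secondary charge. Other choices represent a non-negatively weighted signal $Y=\sum q$ up to shot noise, since $K$ has conditional mean $Y$ and variance at most $Y$.

Our fourth result is that the single-photon count is always a mixture of geometric distributions:

$$P(K=k)=\int_{[0,1)}(1-p)\,p^k\,d\rho(p)\tag{7}$$

for some probability measure $\rho$. Moreover, any decision based on the total count from $N$ photons, with or without independent electrical noise, has

$$e_N+e_{N+1}\ge1-\frac{N^Ne^{-N}}{N!}.\tag{8}$$

Here $N$ counts all the photons, whether or not they multiply. The bound is sharp. It sets a mean error of at least 31.6% for one photon against two, and 36.4% for two against three.

The distribution (7) never increases with $k$, so it has no single-photon peak away from zero. The separated peaks observed in InGaAs APDs¹,¹² therefore cannot be explained by short gating alone. They require memory in the ionisation process, such as dead space,¹⁵ or interaction between carriers, such as saturation.

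The front model has limitations of its own. It assumes a stiff bias, and it neglects fluctuations of the moving front and avalanches seeded by secondary photons. Yuan *et al.* found that one InGaAs APD retained both its number resolution and a constant noise factor under tightly focused light.¹² The front model does not describe that device, and we claim no improvement for it. Equations (3)–(6) concern junctions that saturate locally before spreading, as is usually assumed for thin silicon diodes.⁶⁻⁸ The hypothesis can be tested directly, since the second-differenced single-photon waveform should show a plateau of fixed height. The readout does not change the detection efficiency.

In summary, the square-root broadening of photon-number peaks is not an intrinsic limit of a laterally spreading avalanche. Reading the curvature cancels build-up noise exactly and raises the countable photon number from at most $Q^{1/3}$ to the optimal $Q^{1/2}$, within a logarithm. Without saturation or ionisation memory, no design of field or gate gives reliable resolution from the avalanche charge.

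## Methods

**The curvature bound, equation (3).** We use the Johnson–Mehl partition of the plane.¹⁶ The argument is a version of the classical inequality for planar parallel sets.¹⁷ Assign each point $x$ to the filament that minimises $\tau_i+|x-x_i|$, breaking ties by lowest index.

Suppose that $x$ is assigned to $i$ and that $x'$ lies on the segment from $x_i$ to $x$. Moving from $x$ to $x'$ reduces the arrival time of front $i$ by exactly $|x-x'|$. It reduces that of any other front by at most this amount, so $x'$ is also assigned to $i$. Each cell is thus empty or star-shaped about $x_i$. Let $r_i(\theta)\in[0,\infty]$ be its radial extent, and write $u_+=\max(u,0)$. Then

$$A(t)=\sum_{i=1}^N\int_0^{2\pi}\tfrac12\min\{(t-\tau_i)_+,\,r_i(\theta)\}^2\,d\theta .$$

The function $\tfrac12\min(u_+,r)^2-\tfrac12u^2$ is continuous in $u$. Its derivative is $0$ for $0<u<r$ and $-u$ outside this interval, so it is concave. It follows that $A(t)-N\pi t^2$ is concave, and hence that $y\le N$. Averaging over a non-negative impulse response preserves this inequality.

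If no discs overlap at $\tau_{\max}+w$, equation (1) holds throughout $[\tau_{\max},\tau_{\max}+w]$. At least one sample depends only on the current in this interval, and it has $y=N$.

**The error probability, equation (4).** Put $D_i=\tau_{\max}-\tau_i$. An error requires $|x_i-x_k|<D_i+D_k+2w$ for some pair. Two seeds lie within distance $d$ with probability at most $d^2/Q$, so

$$e_N\le\binom N2\frac{\langle(D_1+D_2+2w)^2\rangle}{Q}.$$

The delays have the Gumbel distribution $P(\tau\le u)=\exp(-e^{-u})$. The largest of $n$ delays has the same distribution shifted by $\ln n$, and the difference of two independent delays is logistic. Hence, for $u\ge0$,

$$P(D_1>u)=\frac{N-1}{N-1+e^u}.$$

Integration gives $\langle D_1\rangle=\ln N$ and $\langle D_1^2\rangle=-2\mathrm{Li}_2(1-N)$. By Landen's identity, $\mathrm{Var}\,D_1=2\mathrm{Li}_2(1-1/N)$.

Both $\tau_{\max}$ and $\tau_1$ have variance $\pi^2/6$, so their covariance is $C=\pi^2/6-\mathrm{Li}_2(1-1/N)$. Therefore

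$$\mathrm{Var}(D_1+D_2)=\pi^2-8C=8\,\mathrm{Li}_2(1-1/N)-\pi^2/3,$$

which gives equation (4). The correction for a finite gate follows from $P(\tau>u)\le e^{-u}$.

**The amplitude limit, equation (5).** Let $A_{n+1}$ and $A'_n$ be the areas at time $T$ in independent trials with $n+1$ and $n$ photons. Discrimination levels can classify both correctly only if $A'_n<A_{n+1}$. Thus

$$e_n+e_{n+1}\ge P(A_{n+1}\le A'_n).$$

If (5) were false, there would be a sequence with $R\to\infty$ along which this probability vanished uniformly for $n+1\le R^{2/3}$. After passing to a subsequence, one of four cases holds. We obtain a positive lower bound in each.

*Case 1: $T$ is bounded above.* Take $n=0$. Then $A_1=0=A'_0$ with probability $P(\tau\ge T)$, which is bounded away from zero.

In the next two cases take $n=\lfloor\tfrac12\min(T^2,R/T)\rfloor\le\tfrac12R^{2/3}$. Since $T\to\infty$ and $n\le T^2/2$, all radii lie between $0.9T$ and $1.1T$ with probability tending to one. Let $B_n$ and $B_{n+1}$ be the sums of the first $n$ and $n+1$ disc areas in the unprimed trial, and $B'_n$ the sum in the primed trial. Since $nT\le R/2$, all primed seeds are more than $2.2T$ apart with probability at least

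$$1-\tfrac12n^2(2.2T)^2/R^2>\tfrac13 .$$

This event is independent of the delays. With the bound on the radii, it implies $A'_n=B'_n$.

*Case 2: $T\to\infty$ and $T\le R^{1/3}$.* Here $n\sim T^2/2$. By the central limit theorem, $(B'_n-B_{n+1})/\pi T^2$ tends to a Gaussian of mean $-1$ and variance $2\pi^2/3$. It is positive with probability bounded away from zero, and $A_{n+1}\le B_{n+1}$.

*Case 3: $T\ge R^{1/3}$ and $T/R\to0$.* Now $n\to\infty$ and $nT/R\to1/2$. The number of unprimed pairs closer than $T/10$ tends to a Poisson variable of mean $1/800$. The probability that two such pairs share a seed tends to zero. With probability bounded away from zero, there are therefore two disjoint close pairs.

The discs of each close pair share a disc of radius $0.85T$, so

$$A_{n+1}\le B_{n+1}-1.44\,\pi T^2\le B_n+(1.21-1.44)\,\pi T^2<B_n .$$

By symmetry, $B_n\le B'_n$ with probability at least $1/2$, independently of all positions.

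*Case 4: $T\ge\gamma R$ for a fixed $\gamma>0$.* Take $n=2$ and a small fixed $\eta>0$. With probability bounded away from zero, the three unprimed seeds lie within $\eta R$ of the centre, the two primed seeds are at least $R$ apart, and every $|\tau|\le\eta R$. With $r=T-\eta R$, we then have

$$A_3\le\pi(T+2\eta R)^2,\qquad A'_2\ge\pi r^2+r\min(r,R).$$

The second inequality follows by summing chords parallel to the line of centres. For $\eta$ sufficiently small in terms of $\gamma$, these bounds give $A_3<A'_2$.

**The limit for any readout, equation (6).** Say that seed $i$ *hides* seed $k$ if $\tau_k>\tau_i+|x_i-x_k|$. Disc $k$ then lies inside disc $i$ at all times and has no effect on the waveform. Hiding is transitive.

For a configuration $\xi$ of $N$ seeds with none hidden, let $g(\xi)$ be $N+1$ times the probability that an additional random seed is hidden by $\xi$. Set $g=0$ for other configurations. Among $N+1$ seeds, the events that a specified seed is the only hidden one are disjoint. On each of them the waveform is that of the remaining $N$ seeds.

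If the readout answers $N$ with probability $f(\xi)$ on the waveform of $\xi$, then $e_N=\langle1-f\rangle$ and $e_{N+1}\ge\langle gf\rangle$. Hence

$$e_N+e_{N+1}\ge\langle\min(1,g)\rangle\ge\langle g\rangle-\langle g^2\rangle .$$

Let $H$ be the number of ordered hiding pairs among $N+1$ seeds. Since $\langle g\rangle$ is the probability that exactly one seed is hidden,

$$\langle g\rangle\ge P(H=1)\ge\langle H\rangle-\langle H(H-1)\rangle .$$

The difference $L$ of two delays has $\langle L_+^2\rangle=\pi^2/6$ and finite moments of all orders. The probability that two seeds lie within distance $d$ is between $(d^2/Q)(1-2d/R)$ and $d^2/Q$. Thus $\langle H\rangle=\mu[1-O(1/R)]$.

Two seeds cannot hide each other, so two distinct hiding pairs share at most one seed. Condition on the delays and on the position of any shared seed. The two events are then independent, and the Cauchy–Schwarz inequality bounds their joint probability by $\langle L^4\rangle/Q^2$. This gives $\langle H(H-1)\rangle=O(\mu^2)$.

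Finally, $g\le(N+1)Q^{-1}\sum_i\langle(\tau-\tau_i)^2\rangle_\tau$, where the average is over the additional delay. Hence $\langle g^2\rangle\le(N+1)^2N^2\langle L^4\rangle/Q^2=O(\mu^2)$, and (6) follows.

**The unsaturated gain distribution, equation (7).** Let $\mathcal G$ be the class of probability generating functions

$$\phi(z)=\int\frac{1-p}{1-pz}\,d\rho(p).$$

We use the following characterisation.¹⁸ A sequence is the moment sequence of a finite positive measure on $[0,1]$ if and only if its generating function extends analytically off $[1,\infty)$, is non-negative on $(-\infty,1)$, and has non-negative imaginary part in the upper half-plane. For a probability sequence, being such a moment sequence is equivalent to (7).

The integral shows that each $\phi\in\mathcal G$ satisfies $0<\phi\le1$ on $(-\infty,1)$. In the upper half-plane, $\phi$ has no zeros, and both $\phi$ and $z\phi$ have non-negative imaginary part.

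Construct the avalanche in short time steps $\delta$. In each step the carriers first ionise at fixed positions, with newborn carriers of the opposite type inactive, and then all carriers move. The continuous model is the limit $\delta\to0$. We show by backward induction that the future count of any single carrier has its generating function in $\mathcal G$.

At the end of the gate this function is $1$. Motion and escape average over positions, and so preserve $\mathcal G$.

During the ionisation stage, a carrier with rate $a$ and its descendants of the same type form a Yule process. They produce a geometric number $J$ of pairs, with mean $\kappa=e^{a\delta}-1$. Let $\phi$ and $\bar\phi$ describe carriers of the same and of the opposite type at that point after the stage, and put $u=1-q+qz$. Before the stage, the generating function is

$$\big\langle\phi^{J+1}(u\bar\phi)^J\big\rangle=\frac1{\Delta},\qquad \Delta=\frac{1+\kappa}{\phi}-\kappa u\bar\phi .$$

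On $(-\infty,1)$ we have $1/\phi\ge1$ and $u\bar\phi\le1$, so $\Delta\ge1$. In the upper half-plane, $\mathrm{Im}(1/\phi)\le0$ and $\mathrm{Im}(u\bar\phi)\ge0$, so $\mathrm{Im}\,\Delta\le0$. By the maximum principle, either this inequality is strict or $\Delta$ is a positive constant. Thus $1/\Delta$ satisfies the characterisation and belongs to $\mathcal G$.

Random injection and imperfect absorption are further averages. By Hausdorff's theorem, moment sequences on $[0,1]$ are defined by the signs of their finite differences. The property therefore survives the limit $\delta\to0$, which proves (7).

**The unsaturated error bound, equation (8).** We may exclude the trivial case $K\equiv0$. The probabilities (7) are then positive, and they are log-convex by the Cauchy–Schwarz inequality. Kaluza's theorem¹⁹ states that the reciprocal of a power series with such coefficients has no positive coefficient after the constant term. Since $\phi(1)=1$,

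$$\frac1{\phi(z)}=1+\sum_{k\ge1}\nu_k(1-z^k),\qquad\nu_k\ge0 .$$

Let $\Gamma_N$ be a gamma variable of shape $N$ and unit scale. The generating function for $N$ photons is then

$$\phi(z)^N=\Big\langle\exp\Big[-\Gamma_N\sum_k\nu_k(1-z^k)\Big]\Big\rangle .$$

The total count is thus distributed as $\sum_kk\,\Pi_k$, where the $\Pi_k$ are conditionally independent Poisson variables of mean $\nu_k\Gamma_N$. This extends the classical gamma-mixed Poisson representation of the Yule process.²⁰

The count can therefore be generated from $\Gamma_N$ without knowing $N$, so no decision based on it can outperform the best decision based on $\Gamma_N$. The densities of $\Gamma_N$ and $\Gamma_{N+1}$ cross only at $N$. Their total variation distance is

$$P(\Gamma_N\le N)-P(\Gamma_{N+1}\le N)=\frac{N^Ne^{-N}}{N!},$$

which proves (8). Equality is approached at high gain when every photon injects a carrier, only that carrier type ionises, and all carriers traverse the same field. The count divided by the mean gain then tends to $\Gamma_N$.
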